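\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\begin{document}

\title{When is cloning the best way to share a quantum subroutine?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galv\~ao and Hardy considered $M$ computations that begin with the same unknown unitary on a $d$-level system. They showed that cloning is the best way to share one run of it between two computations. We allow $N$ runs and arbitrary circuits, and find in closed form the largest probability that all $M$ outputs are correct. Cloning attains it for every $M$ only up to $N\approx d^2/\ln d$. For $N\ge d^2$ and large $d$, the optimal circuit serves about $(N+d^2)^2/4d^2$ computations almost perfectly. For the average fidelity, the score of Galv\~ao and Hardy, we prove that cloning is exactly optimal for every $M$ up to $N$ of order $d^{3/2}$, and that this order is the largest possible. We also disprove their conjecture about a second task.
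\end{abstract}

\section{Introduction and overview}

An unknown quantum state cannot be copied \cite{WZ}, so the output of a quantum subroutine cannot simply be handed to every computation that needs it. Galv\~ao and Hardy \cite{GH} proposed handing out approximate clones. In their first task, $M$ computations begin with the same unknown unitary $U_0$, which may be run only $N<M$ times. They showed that cloning is optimal for $N=1$, $M=2$, and remarked that it remains useful for $N>1$. In this article we determine when cloning is the best strategy and what can replace it.

The performance of cloning itself is well understood. Let $d\ge2$ be the dimension, and write $n=d-1$ throughout. From $N$ copies of a pure state, the optimal universal cloner makes $M$ clones with single-clone fidelity \cite{KW} and joint fidelity \cite{Werner}
\begin{equation}
F_{\rm cl}=\frac{1+N(1+n/M)}{N+d},\qquad
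G_{\rm cl}=\binom{N+n}{n}\Big/\binom{M+n}{n}. \label{clone}
\end{equation}

These theorems do not settle the task, because a subroutine is a stronger resource than its output. It can be run on other inputs, on entangled inputs, and adaptively. For example, two runs can prepare a pair of orthogonal qubits. Such a pair is better than two identical qubits for state estimation \cite{GP}, and for cloning when $M>6$ \cite{FIMC}.

It is also known that, for fixed $d$, $N$ uses of a gate can imitate nearly $N^2$ uses on most inputs \cite{DSS,CYH}; see \cite{AQS} for recent exact results on gate cloning. However, Chiribella, Yang and Huang \cite{CYH} point out that their universal protocol fails on the input $\ket0^{\otimes M}$, which is the one needed here. In the other direction, Isogai, Yoshida and Murao \cite{IYM} show that runs are hardly better than copies when the state lies in a known subspace of sufficiently small dimension. Their bound gives no information about a completely unknown state.

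The closest earlier work is that of Chen \cite{Chen}, who estimates $U_0\ket0$ from $N$ runs with mean infidelity $O(d^3/(N^2+Nd^2))$. For $N\ge d^2$, preparing copies of this estimate guarantees a high joint fidelity up to $M$ of order $N^2/d^3$. Our optimal circuits use the same family of Young diagrams as Chen's probes, but they make no estimate and reach $M$ of order $N^2/d^2$.

We now revisit both examples of \cite{GH}. For the first, we find the exact optimum of the joint fidelity for all $N$, $M$ and $d$. We also extend the optimality of cloning for the average fidelity from $N=1$, $M=2$ to all $M$ and to the largest possible order of $N$. For the second, we give a perfect strategy that does not clone.

\section{Examples}

\subsection{First example}

We are given blackboxes $U_0,\dots,U_M$, drawn independently from the Haar measure on $U(d)$. We may use $U_0$ at most $N$ times, where $1\le N<M$, and each of the others once. Inverses are not available. The circuit is otherwise arbitrary. It outputs a state $\varrho$ of $M$ systems, whose $j$th marginal $\varrho_j$ should approximate $\ket{\phi_j}=U_jU_0\ket0$. We consider two scores, both averaged over the blackboxes:
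\[
\bar F=\frac1M\sum_{j=1}^M\bra{\phi_j}\varrho_j\ket{\phi_j},\qquad
G=\bra{\phi_1\cdots\phi_M}\varrho\ket{\phi_1\cdots\phi_M}.
\]
The average score $\bar F$ is that of \cite{GH}. The joint score $G$ is the probability that all outputs pass a test of correctness.

The cloning strategy prepares $N$ copies of $U_0\ket0$, clones them, and applies $U_j$ to the $j$th clone. Its scores are given by eq.~(\ref{clone}). We compare it with all other circuits.

\medskip\noindent\textbf{Result 1.} \emph{For all $d$, $N$ and $M$, the optimal joint score is}
\begin{equation}
G_{\rm opt}=\max_{0\le k\le N/n}G_k,\qquad
G_k=\frac{\sum_{i=0}^{N-nk}\binom{i+n-1}{i}\binom{M-i+k}{k}}{\binom{M+n+k}{M}}, \label{main}
\end{equation}
\emph{where $k$ is an integer and $G_0=G_{\rm cl}$. Cloning is optimal for every $M$ if and only if}
\begin{equation}
d\binom Nn\le\binom{N+n}{n}. \label{iff}
\end{equation}

\noindent\textbf{Result 2.} \emph{The optimal average score equals $F_{\rm cl}$ for every $M$ if}
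\begin{equation}
N=1,\quad\text{\emph{or}}\quad N\le d-3,\quad\text{\emph{or}}\quad N+d\le n^{3/2}/20. \label{range}
\end{equation}
\emph{If $N\ge d^{3/2}+d$, cloning is not optimal for any sufficiently large $M$.}

\medskip
As an illustration, take $d=2$, $N=10$ and $M=20$. Cloning has $G=11/21\simeq0.52$, whereas $G_4=1-\binom{18}{5}/\binom{25}{5}\simeq0.84$.

\subsubsection{What a circuit can do}

The blackboxes $U_1,\dots,U_M$ can be set aside. Given any strategy, we can sample these unitaries ourselves, run the strategy, and undo $U_j$ on output $j$. This produces $M$ approximate copies of $U_0\ket0$ with the same scores. Conversely, we can apply $U_j$ to such copies. So we write $U=U_0$ and take every target to be $U\ket0$.

Let $V=\mathbb C^d$. The irreducible representations (irreps) $W_\lambda$ of $U(d)$ are labelled by integers $\lambda_1\ge\dots\ge\lambda_d$. Call $\lambda$ \emph{admissible} if $\lambda_d\ge0$ and $|\lambda|:=\sum_i\lambda_i=N$. These are the irreps in $V^{\otimes N}$, and their matrix elements span the homogeneous polynomials of degree $N$ in the entries of $U$. Let $P$ denote the projector onto the admissible irreps in a given representation.

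Let $O$ be $\frac1M\sum_j\ket0\bra0_j$ for the average score and $(\ket0\bra0)^{\otimes M}$ for the joint score. We claim that the optimal score is
\begin{equation}
\sup_{|\mu|=N-M}\ \max\big\{\bra\Phi O\otimes I\ket\Phi:\ \Phi\in V^{\otimes M}\otimes W_\mu,\ P\Phi=\Phi,\ \|\Phi\|=1\big\}. \label{var}
\end{equation}
This is a variant of the symmetry reductions used for gate transformations in \cite{BDPS}.

To attain eq.~(\ref{var}), note that a representation containing only admissible irreps embeds in $V^{\otimes N}$ tensored with an ancilla. As in \cite{CYH}, we can therefore implement it with $N$ parallel runs of $U$. Applied to $\Phi$, this gives $(U^{\otimes M}\otimes W_\mu(U))\Phi$. Discarding $W_\mu$ leaves an output with score $\bra\Phi O\otimes I\ket\Phi$ for every $U$.

For the upper bound, purify the circuit, defer its measurements, and pad it to exactly $N$ runs. Its final state $\Psi(U)\in V^{\otimes M}\otimes\mathcal E$ is then a homogeneous polynomial of degree $N$. The function $\Phi(U)=U^{\dagger\otimes M}\Psi(U)$ is a unit vector in $V^{\otimes M}\otimes\mathcal E\otimes L^2(U(d))$, and the score is $\bra\Phi O\otimes I\ket\Phi$. The group action $\Phi(U)\mapsto g^{\otimes M}\Phi(Ug)$ corresponds to $\Psi(U)\mapsto\Psi(Ug)$, so $P\Phi=\Phi$. Now decompose $\mathcal E\otimes L^2(U(d))$ into irreps $W_\mu$ under right translation. Both $P$ and $O$ preserve each $V^{\otimes M}\otimes W_\mu$, and $P$ vanishes there unless $|\mu|=N-M$. This proves the claim.

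We need one standard Clebsch--Gordan formula. Let $U(n)$ be the subgroup fixing $\ket0$. Its irrep $W_\kappa$ occurs in $W_\rho$ once if
\[
\rho_1\ge\kappa_1\ge\rho_2\ge\dots\ge\kappa_n\ge\rho_d,
\]
and otherwise not at all. Put
\[
r_i=\rho_i+d+1-i\quad(1\le i\le d),\qquad a_j=\kappa_j+d-j\quad(1\le j\le n),
\]
and let $e_i$ denote one box in row $i$. If $w$ is a unit vector in $W_\kappa\subset W_\rho$, the component of $\ket0\otimes w$ in $W_{\rho+e_i}$ again has type $\kappa$. Its squared norm is \cite[Sec.~18.2.10]{VK} (see also \cite{Chen})
\begin{equation}
p_i(\rho)=\frac{\prod_j(r_i-a_j)}{\prod_{j\ne i}(r_i-r_j)}. \label{cg}
\end{equation}
As with Kerov's transition measures \cite{Kerov}, we handle these probabilities through the partial fraction expansion
\begin{equation}
\sigma_\rho(s):=\sum_{i=1}^d\frac{p_i(\rho)}{s+r_i}=\frac{\prod_{j=1}^n(s+a_j)}{\prod_{i=1}^d(s+r_i)}. \label{pf}
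\end{equation}

\subsubsection{The joint score}

The strategy with score $G_k$ is the following. Take $\mu=(k,\dots,k,N-M-nk)$, let $w\in W_\mu$ span the one-dimensional irrep $\kappa=(k,\dots,k)$, and use
\[
\Phi\propto P\big(\ket0^{\otimes M}\otimes w\big).
\]
The runs of $U$ then act on a superposition of diagrams $(\lambda_1,k,\dots,k,\lambda_d)$. We now compute the score and show that no other choice does better.

For given $\mu$, the maximum in eq.~(\ref{var}) is the top eigenvalue of the operator $\bra0^{\otimes M}P\ket0^{\otimes M}$ on $W_\mu$. This operator commutes with $U(n)$, so it is a scalar $G(\mu,\kappa)$ on each $W_\kappa$.

Couple the $M$ systems to $W_\mu$ one at a time. Different sequences of intermediate irreps give orthogonal vectors. Hence $G(\mu,\kappa)$ is the probability that the Markov chain $\rho\to\rho+e_i$ of eq.~(\ref{cg}), started at $\mu$, has $\rho_d\ge0$ after $M$ steps. This probability vanishes if $\kappa_n<0$, so assume $\kappa_n\ge0$.

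\paragraph{Solving the chain.} Let $E_1,E_2,\dots$ be independent exponential variables, with $E_l$ of rate $l$. Define
\begin{equation}
S(\rho)=\sum_{j=1}^n\sum_{l=a_j}^{r_j-1}E_l,\qquad
\xi_m(\rho)=\mathbb E\,e^{-mS(\rho)}=\prod_{j=1}^n\prod_{l=0}^{m-1}\frac{a_j+l}{r_j+l}. \label{S}
\end{equation}
Write $y=-\rho_d$, so that $r_d=1-y$. Let $\varphi_0$ be the indicator of $y\le0$. For $m\ge1$ let
\[
\varphi_m(\rho)=(-1)^{m-y}\binom{m-1}{y-1}\xi_m(\rho)\quad\text{if }1\le y\le m,
\]
and $\varphi_m(\rho)=0$ otherwise. The transition operator $T$ of the chain satisfies
\begin{equation}
(T-1)\varphi_m=\varphi_{m+1}. \label{ladder}
\end{equation}
Indeed, if $1\le y\le m$, a step in any row $i$, including row $d$, multiplies $\varphi_m$ by $r_i/(r_i+m)$. By eq.~(\ref{pf}),
\[
\frac{(T-1)\varphi_m}{\varphi_m}=-m\,\sigma_\rho(m)=-\frac{m}{m-y+1}\prod_{j=1}^n\frac{a_j+m}{r_j+m}=\frac{\varphi_{m+1}}{\varphi_m}.
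\]
If $y=m+1$, only the step in row $d$ contributes to the left side of eq.~(\ref{ladder}). It has probability $p_d=\prod_j(a_j+m)/(r_j+m)$ and contributes $p_d\xi_m=\xi_{m+1}$, as required. For all other $y$, both sides vanish.

Since $|\mu|<0$, the chain starts with $y=-\mu_d\ge1$. Equation~(\ref{ladder}) gives
\[
G(\mu,\kappa)=T^M\varphi_0(\mu)=\mathbb E\sum_{m\ge y}(-1)^{m-y}\binom{m-1}{y-1}\binom Mm e^{-mS(\mu)}.
\]
By inclusion--exclusion, the sum is the probability of at least $y$ successes in $M$ trials with success probability $e^{-S(\mu)}$. Realize the trials by $M$ further independent exponentials of rate one, counting a success for each that exceeds $S(\mu)$. If $R_L$ denotes the $(L+1)$th smallest of them, then
\begin{equation}
G(\mu,\kappa)=\Pr[S(\mu)<R_L],\qquad L=M-y=N-\mu_1-\dots-\mu_n. \label{race}
\end{equation}
The probability is zero if $L<0$.

\paragraph{Choosing $\mu$ and $\kappa$.} For $j\le n$ we have $\mu_j\ge\kappa_j$. Lowering $\mu_j$ to $\kappa_j$, with $|\mu|$ fixed, removes terms from $S(\mu)$ and increases $L$. So we may take $\mu_j=\kappa_j$, which gives
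\[
S=E_{a_1}+\dots+E_{a_n},\qquad L=N-|\kappa|\ge0.
\]

Next suppose that $\kappa_1\ge\kappa_n+2$. Move a box from the last of the longest rows to the first of the shortest rows. This leaves $L$ fixed and replaces two rates $a,b$ by rates $a',b'$ with the same sum and a larger product. Put $p=ab/(a'b')<1$ and $\phi(s)=a'b'/[(s+a')(s+b')]$. Then
\[
\frac{ab}{(s+a)(s+b)}=\frac{p\,\phi(s)}{1-(1-p)\phi(s)}.
\]
This identity between Laplace transforms says that $E_a+E_b$ is distributed as a sum of one or more independent copies of $E_{a'}+E_{b'}$. So the move makes $S$ stochastically smaller, an instance of a known ordering \cite{BEP}. Repeating it, we may assume that $\kappa$ has $\nu$ rows of length $k+1$ and $n-\nu$ rows of length $k$.

\paragraph{Removing the partial column.} Fix $k$ and call the score $g_\nu$, for $0\le\nu\le n$. The rates in $S$ are $k+1,\dots,k+d$, with the one value $c=k+d-\nu$ missing, and $L=N-nk-\nu$.

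For $\nu=0$, the variable $e^{-S}$ has the Beta$(k+1,n)$ law. The number of failures in the $M$ trials is then beta-binomial, and summing its law up to $L$ gives $g_0=G_k$. Likewise $g_n=G_{k+1}$. It remains to exclude the values of $\nu$ in between.

Let $D$ be the distribution function of $E_{k+1}+\dots+E_{k+d}$. Omitting $E_c$ multiplies the Laplace transform by $1+s/c$, so $S$ has distribution function $D+D'/c$. The density of $R_L$ at $t$ is $M-L$ times the probability of exactly $L$ failures with success probability $e^{-t}$. Therefore
\[
g_\nu=\sum_{i=0}^{L}b_i+\frac{M-L}{c}\,b_L,\qquad
b_i=\binom{i+n}{n}\binom{M-i+k}{k}\Big/\binom{M+d+k}{M},
\]
where $b_i$ is the law of the number of failures when all $d$ rates are present.

Raising $\nu$ by one lowers both $L$ and $c$ by one. For $\nu<n$ and $L\ge1$, the ratio $b_L/b_{L-1}$ gives
\[
g_{\nu+1}-g_\nu=b_L\,\frac{M-L+c}{c}\,(\theta_\nu-1),\qquad
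\theta_\nu=\frac{Lc}{(L+n)(c-1)}\cdot\frac{M-L+k+1}{M-L+c}.
\]
The second factor of $\theta_\nu$ is less than one and increases with $\nu$.

Suppose that $\theta_\nu>1$. Then the first factor exceeds one, which means $L>n(c-1)$. In particular $L>n-\nu$, so all values up to $\nu=n$ are allowed. If $\nu+1<n$, raising $\nu$ multiplies the first factor by
\[
\left(1-\frac{n}{L(L+n-1)}\right)\Big/\left(1-\frac1{(c-1)^2}\right)\ge1,
\]
so $\theta_{\nu+1}>1$ too. Thus, once $g_\nu$ starts to increase, it increases all the way to $\nu=n$. Its maximum is $G_k$ or $G_{k+1}$, which proves eq.~(\ref{main}).

\paragraph{When cloning is optimal.} Put $M+n+k$ balls in random order, with $n+k$ of them marked. The $i$th term of $G_k$ is the probability that exactly $i$ unmarked balls precede the $n$th marked one. Hence
\[
G_k=\Pr[H\ge n],
\]
where the hypergeometric variable $H$ counts the marked balls in the first $N-nk+n$ places. A union bound gives
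\[
G_k\le\binom{n+k}{n}\binom{N-nk+n}{n}\Big/\binom{M+n+k}{n},
\]
and the ratio of the two sides tends to one as $M\to\infty$. Using $\binom{n+k}{n}\le d^k$ and the log-concavity of $\binom xn$ in $x$, we obtain
\[
\frac{G_k}{G_0}\le\left[d\binom Nn\Big/\binom{N+n}{n}\right]^k.
\]
For $k=1$ this becomes an equality as $M\to\infty$. This proves criterion~(\ref{iff}) and completes Result 1.

For $N\ge n$, the criterion reads $\prod_{i=0}^{n-1}\big(1+n/(N-i)\big)\ge d$. For large $d$ it therefore holds up to $N=(1+o(1))\,d^2/\ln d$.

\paragraph{How many branches can be served.} The mean of $H$ is
\[
\mathbb EH=n\,\frac{M_k+n+k}{M+n+k},\qquad M_k=\frac{(n+k)(N-nk)}{n}.
\]
Let $N\ge n^2$. Then $M_c=\max_kM_k$ is within $1/4$ of $(N+n^2)^2/4n^2$, and $n+k\le2M_c$ for every allowed $k$.

Take $0<\epsilon<1$. If $M\le(1-\epsilon)M_c$, then some $k$ has $\mathbb EH\ge n(1+\epsilon/3)$. If $M\ge(1+\epsilon)M_c$, then every $k$ has $\mathbb EH\le n/(1+\epsilon/3)$. The Chernoff bounds hold for hypergeometric variables \cite{Hoeffding}, so
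\begin{equation}
\begin{array}{ll}
G_{\rm opt}\ge1-e^{-\Omega(\epsilon^2d)}&\text{if }M\le(1-\epsilon)M_c,\\[2pt]
G_{\rm opt}\le e^{-\Omega(\epsilon^2d)}&\text{if }M\ge(1+\epsilon)M_c.
\end{array}\label{threshold}
\end{equation}
For large $d$ and $M\ge d^2$, about $2d\sqrt M-d^2$ runs are thus necessary and sufficient for a joint score close to one. Cloning needs $(1-o(1))M$ runs. Since $\bar F\ge G$, the first line of eq.~(\ref{threshold}) also applies to the average score.

\subsubsection{The average score}

\paragraph{A strategy that beats cloning.} Let $N\ge d^{3/2}+d$, and let $g$ be a linear polynomial. On $U(d)$, the function
\[
f(W)=\det(W)\,W_{00}^{\,N-d}\,g(1-|W_{00}|^2)
\]
is a homogeneous polynomial of degree $N$, because $\det(W)\overline{W_{00}}$ is a cofactor of $W$. The translates of the wavefunction $\hat U\mapsto f(\hat U^\dagger)$ therefore span a representation with only admissible irreps. So $N$ runs prepare the normalized wavefunction $\hat U\mapsto f(\hat U^\dagger U)$. We measure $\hat U$ and output $M$ copies of $\hat U\ket0$. This is a protocol of Chen's type \cite{Chen} with $k=1$.

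The infidelity $x$ of each output has density proportional to $x^{n-1}(1-x)^{N-d}g(x)^2$. The smallest mean over $g$ is the smaller zero of the quadratic orthogonal polynomial for the weight $x^{n-1}(1-x)^{N-d}$, namely
\[
Q(x)=1-\frac{2(N+1)}{n}\,x+\frac{(N+1)(N+2)}{nd}\,x^2.
\]
With $Y=N+d$ we have $dY^2Q(n/Y)=-Y^2+3nY+n^2(n-1)$, which is negative for $Y\ge d^{3/2}+2d$. So this strategy has $\bar F>1-n/(N+d)$, independently of $M$. Since $F_{\rm cl}\to1-n/(N+d)$ as $M\to\infty$, the last statement of Result 2 follows.

\paragraph{A bound for all circuits.} Take a maximizer $\Phi$ in eq.~(\ref{var}). Since $O$ and $P$ commute with $U(n)$, we may choose it of a single type $\kappa$. Write $\Phi=\sum_\lambda\Phi_\lambda$, with $\lambda$ admissible and interlacing $\kappa$. Then $\kappa$ is a Young diagram with $K\le N$ boxes.

Add a system $\bar V$ carrying the conjugate representation. Let $\ket\Omega=\sum_a\ket a\ket{\bar a}$, and let $A=\sum_{j=1}^M\ket\Omega\bra\Omega_j$, where the $j$th term acts on output $j$ and $\bar V$. The operator $A$ commutes with $U(d)$, and
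\begin{equation}
\mathrm{tr}_{\bar V}A=M\,I,\qquad 0\le A\le M+n. \label{A}
\end{equation}
The upper bound is the monogamy bound familiar from cloning \cite{KKR}. To check it, write $A=\sum_jC_jC_j^\dagger$, where $C_j$ inserts $\ket\Omega$. The block matrix $(C_j^\dagger C_l)$ has $d\,I$ on its diagonal and unitaries elsewhere, so its norm is at most $d+M-1$.

Write $\|v\|_A^2=\bra vA\ket v$ and $\chi=\Phi\otimes\ket{\bar0}$, so that $M\bar F=\|\chi\|_A^2$. Let $\chi_{\rho,i}$ be the part of $\Phi_{\rho+e_i}\otimes\ket{\bar0}$ that lies in the irrep $\rho$, and let $\chi_\rho=\sum_i\chi_{\rho,i}$. The vectors $\chi_{\rho,i}$ are mutually orthogonal, and $A$ does not connect different $\rho$.

For $\rho=\lambda-e_i$, reciprocity of Clebsch--Gordan coefficients gives
\[
\|\chi_{\rho,i}\|^2=q_i\|\Phi_\lambda\|^2,\qquad q_i=p_i(\rho)\,\frac{\dim W_\rho}{\dim W_\lambda}.
\]
With $x_i=\lambda_i+d-i$, Weyl's dimension formula and eq.~(\ref{cg}) give
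\begin{equation}
\sum_{i=1}^d\frac{q_i}{s+x_i}=\frac{\prod_j(s+a_j)}{\prod_i(s+x_i)}. \label{pfq}
\end{equation}

Compress $A$ to the $\lambda$-isotypic component tensored with $\bar V$. By Schur's lemma it acts on the part $\lambda-e_i$ as an operator $A_i\ge0$ on the multiplicity space of $\lambda$. The trace condition in eq.~(\ref{A}) says that $\sum_iA_i\dim W_{\lambda-e_i}=M\dim W_\lambda\,I$. Also $\|\chi_{\lambda-e_i,i}\|_A^2=q_i\bra{\Phi_\lambda}A_i\ket{\Phi_\lambda}$. Hence, omitting terms with $q_i=0$ here and below,
\begin{equation}
\sum_i\frac{\|\chi_{\lambda-e_i,i}\|_A^2}{p_i(\lambda-e_i)}\le M\|\Phi_\lambda\|^2. \label{budget}
\end{equation}

Now fix $\tau>0$. For each $\rho$ choose real numbers $t_i=t_i(\rho)$ with $\varepsilon_\rho:=\tau^{-1}\sum_ip_i(\rho)t_i^2<1$. Split
\[
\chi_\rho=\sum_it_i\chi_{\rho,i}+\sum_i(1-t_i)\chi_{\rho,i},
\]
and use $\|u+v\|_A^2\le\|u\|_A^2/\varepsilon_\rho+\|v\|_A^2/(1-\varepsilon_\rho)$. Apply Cauchy--Schwarz to the first sum and $A\le M+n$ to the second. This gives
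\begin{equation}
\|\chi_\rho\|_A^2\le\tau\sum_i\frac{\|\chi_{\rho,i}\|_A^2}{p_i(\rho)}+\frac{M+n}{1-\varepsilon_\rho}\sum_i(1-t_i)^2\|\chi_{\rho,i}\|^2. \label{block}
\end{equation}
Summing over $\rho$ and using eq.~(\ref{budget}), we find
\begin{equation}
\bar F\le\tau+\Big(1+\frac nM\Big)B,\qquad
B=\max_\lambda\sum_iq_i\,\frac{\big(1-t_i(\lambda-e_i)\big)^2}{1-\varepsilon_{\lambda-e_i}}. \label{cert}
\end{equation}
If $\rho_d=-1$, only $i=d$ occurs in $\chi_\rho$. If in addition $p_d(\rho)\le\tau$, the first term of eq.~(\ref{block}) alone bounds $\|\chi_\rho\|_A^2$, so this $\rho$ can be left out of $B$.

It now suffices to arrange that
\begin{equation}
\tau\ge\frac1{N+d},\qquad 1-\tau-B\ge\frac n{N+d}. \label{goal}
\end{equation}
These inequalities give $\tau+B\le(N+1)/(N+d)$ and $B\le N/(N+d)$. By eq.~(\ref{cert}), they imply $\bar F\le F_{\rm cl}$ for every $M$.

\paragraph{Two product formulas.} Let $h_j$ be the height of column $j$ of $\kappa$, with $h_j=0$ for $j>\kappa_1$. The integers $u_j=n-1+j-h_j$ are nonnegative and strictly increasing.

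The diagram $\lambda$ is obtained from $\kappa$ by adding one box to each column in a set $J$ of $N-K$ columns. A box in column $j$ raises one of the $x_i$ from $u_j$ to $u_j+1$. So eq.~(\ref{pfq}) gives
\begin{equation}
\sum_iq_i\frac{s}{s+x_i}=\prod_{j\in J}\frac{s+u_j}{s+u_j+1}\ge\Pi_{N-K}(s),\qquad
\Pi_m(s):=\prod_{j=1}^m\frac{s+u_j}{s+u_j+1}. \label{prodq}
\end{equation}
If all heights were zero, $\Pi_m(s)$ would telescope to $(s+n)/(s+n+m)$. A height $h_j$ multiplies the $j$th factor by $1-h_j/[(s+u_j+1)(s+n-1+j)]$. Hence, for $s\ge0$,
\begin{equation}
\Pi_m(s)\ge\frac n{n+m}\left(1-\frac K{n(s+d-h_1)}\right). \label{Pi}
\end{equation}

Similarly, pairing $a_j$ with $r_{j+1}$ in eq.~(\ref{pf}) gives
\begin{equation}
\sigma_\rho(s)=\frac1{s+r_1}\prod_{j\in J'}\frac{s+u_j+2}{s+u_j+1}. \label{prodp}
\end{equation}
Here $J'$ consists of the columns $1\le j\le\kappa_1$ to which $\rho$ adds no box. When $\rho_d=-1$, it also contains $j=0$, with $u_0=-1$.

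\paragraph{Small $K$.} Suppose that $K=0$ or $N\le n(n-K-1)$. Then $\kappa_n=0$, so every $\lambda$ has $\lambda_d=0$. Take
\[
\tau=\frac d{(d-K)(N+d)}.
\]

First consider $\rho=\lambda-e_d$. Let $v\le K$ be the number of positive elements of $J'$, so that $r_1=N-K+v+d$. The corresponding $u_j+1$ are distinct integers, each at least $d-K$. The residue of eq.~(\ref{prodp}) at $s=0$ therefore gives
\[
p_d(\rho)\le\frac{d-K+v}{(d-K)(N+d-K+v)}\le\tau.
\]
So these $\rho$ drop out of $B$.

For the other $\rho$ take all $t_i=\tau$. Then $\varepsilon_\rho=\tau$ and $B\le(1-\tau)\max_\lambda(1-q_d)$. Letting $s\to0$ in eq.~(\ref{prodq}) gives $q_d\ge\Pi_{N-K}(0)$. With eq.~(\ref{Pi}),
\[
1-\tau-B\ge\frac n{(N+d)(N+n-K)}\left(N+n-\frac K{d-K}\right)\left(1-\frac K{n(d-K)}\right).
\]
The product of the last two factors is at least $N+n-K(2+N/n)/(d-K)$. By our assumption this is at least $N+n-K$, which proves eq.~(\ref{goal}).

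This covers every $K$ when $N\le d-3$. For $N=1$ it leaves only $K=1$. In that case $q_d=1$, and eqs.~(\ref{cg}) and (\ref{budget}) give
\[
\bar F\le p_d=\frac d{d^2-1}\le\frac2{d+1}<F_{\rm cl}.
\]
In the third range of eq.~(\ref{range}) we have $n>400$, so the argument above covers $K\le n/2$.

\paragraph{Large $K$.} It remains to treat $K>n/2$ with $N+d\le n^{3/2}/20$. Put
\[
s=\sqrt n>20,\qquad z=\frac K{n^{3/2}}\le\frac1{20},\qquad\alpha=\frac n{N+n-K}\le1,
\]
and choose
\[
\tau=4z,\qquad t_i=\tau+(1-\tau)\eta_i,\qquad\eta_i=\frac s{s+r_i}\in(0,1].
\]
Angle brackets will denote averages over $p_i(\rho)$. Expanding $\varepsilon_\rho$ gives
\begin{equation}
1-\varepsilon_\rho\ge(1-\tau)\big(1-2\langle\eta\rangle-\langle\eta^2\rangle/\tau\big). \label{eps}
\end{equation}

We have $r_1\ge N+n-K$ and $1+K/n<3K/n$. So eqs.~(\ref{prodp}) and (\ref{Pi}) give
\[
\sigma_\rho(s)\le\frac\alpha n\cdot\frac{1+1/s}{\Pi_K(s)}\le\frac\alpha n\cdot\frac{(1+1/s)(1+K/n)}{1-z}\le\frac{4\alpha K}{n^2}.
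\]
Thus $\langle\eta\rangle=s\,\sigma_\rho(s)\le4\alpha z$. Differentiating eq.~(\ref{prodp}) gives
\[
\langle\eta^2\rangle=s^2\sigma_\rho(s)\Bigg[\frac1{s+r_1}+\sum_{j\in J'}\frac1{(s+u_j+1)(s+u_j+2)}\Bigg].
\]
The first term in the bracket and the possible term $j=0$ are each at most $1/n$.

For the other terms, note that $\sqrt h\,(s+n-h)\ge n$ for $1\le h\le n$. Indeed, the left side is concave in $\sqrt h$, and the inequality holds at both ends. So the term $j$ is at most $(s+n-h_j)^{-2}\le h_j/n^2$. The bracket is then at most $2/n+K/n^2\le5K/n^2$, and $\langle\eta^2\rangle\le20\alpha z^2$. Equation~(\ref{eps}) becomes
\[
1-\varepsilon_\rho\ge(1-\tau)(1-13\alpha z)>0.
\]

For $\rho=\lambda-e_i$ we have $r_i=x_i$. Hence eqs.~(\ref{prodq}) and (\ref{Pi}) give
\[
\sum_iq_i(1-\eta_i)^2\le1-\sum_iq_i\frac s{s+x_i}\le1-\alpha(1-z).
\]
Combining the last two bounds,
\[
1-\tau-B\ge(1-4z)\,\frac{\alpha(1-14z)}{1-13\alpha z}\ge\alpha(1-18z).
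\]
Since $18z\le K/(N+d)$, the right side is at least $n/(N+d)$. Also $\tau>2/\sqrt n>1/(N+d)$. So eq.~(\ref{goal}) holds, and Result 2 is proved.

\subsection{Second example}

The second task of \cite{GH} concerns functions from two bits to one bit. Write $h_{abcd}$ for the function with values $a,b,c,d$ on the inputs $00,01,10,11$. The function $f_0$ is one of $h_{0010}$, $h_{0101}$ and $h_{1001}$. If $f_0=h_{0010}$, then $f_1$ and $f_2$ lie in
\[
S_1=\{h_{0001},h_{0010},h_{0100},h_{1000}\},
\]
and otherwise they lie in
\[
S_2=\{h_{0000},h_{0011},h_{0101},h_{1001}\}.
\]
Each function may be queried once, through $\ket x\ket y\mapsto\ket x\ket{y\oplus f(x)}$. The goal is to identify both $f_0\oplus f_1$ and $f_0\oplus f_2$ up to complementation.

Galv\~ao and Hardy obtained a success probability of $0.7320$ with probabilistic cloning. Their best score without cloning was $0.6875$, which they conjectured to be optimal among such strategies.

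In fact, one can succeed with certainty without cloning. With $\ket\pm=(\ket0\pm\ket1)/\sqrt2$, query $f_0$ on the state
\[
\tfrac12\big(\ket{00}\ket-+\ket{01}\ket-+\ket{10}\ket-+\ket{11}\ket+\big).
\]
The query never changes the last term. The three possible functions produce the sign patterns
\[
(+,+,-,+),\qquad(+,-,+,+),\qquad(-,+,+,+),
\]
which are mutually orthogonal. A measurement therefore identifies $f_0$, and with it the set containing $f_1$ and $f_2$. As noted in \cite{GH}, the four states $\frac12\sum_x(-1)^{f(x)}\ket x$ are orthogonal within either set. So one query to each of $f_1$ and $f_2$ identifies them too. The conjecture is false, and cloning offers no advantage in this task.

\section{Conclusion}

Cloning is exactly the best way to share an unknown subroutine when the number of runs is small compared with a power of the dimension. For it to be optimal for every number of branches, the limit is about $d^2/\ln d$ runs for the joint score and of order $d^{3/2}$ for the average score. Beyond these limits it pays to run the subroutine on other inputs. Once $N$ exceeds $d^2$, the number of branches that can be served grows quadratically with $N$.

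Our solution for the joint score is complete. For the average score, we have not found the exact optimum outside the ranges of eq.~(\ref{range}), nor the constant in the $d^{3/2}$ threshold. We have also counted only the runs of the subroutine. It would be interesting to know the gate complexity of the optimal circuits, and how the answers change when the inverse of the subroutine is available.

\end{document}
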